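# Critical force and entrainment of forced swarmalators in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Lizarraga and de Aguiar showed that planar swarmalators lock to a localized periodic stimulus and form a static disc once its amplitude $F$ exceeds a critical value. They left the calculation of this value open. We study it for their model in the continuum limit, with the source at the center of the swarm. Up to absolute constants, we determine the threshold for a linearly stable locked disc at every frequency $\Omega$, every phase coupling $K$ and every space–phase coupling $0\le J\le1$. We also find its exact asymptotics for slow driving and for weak couplings. For slow driving the threshold is independent of $J$ when $K<0$, scales as $(J\Omega^2)^{1/3}$ when $K=0<J$, and changes mechanism at $K=J/8$. Finally, for $K\ge0$ we prove an entrainment criterion valid for any number of particles. It shows that following the stimulus can require far less force than forming a stable static disc.

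> A light flashing in a cloud of fireflies acts most strongly on its nearest neighbors, so the distant ones lag behind. If individuals are drawn to others of similar phase, this profile of lags can set the cloud in motion. A stimulus that produces a static pattern must therefore overcome the frequency mismatch, any repulsion between phases, and the motion caused by its own lag profile. We compute how much force each of these demands.

## I. Introduction

Swarmalators, introduced by O'Keeffe, Hong and Strogatz [1], are Kuramoto oscillators whose phases and positions influence each other. For oscillators that do not move, the response to periodic forcing is well understood [2]. Lizarraga and de Aguiar [3] added a localized stimulus to the planar swarmalator model. They found numerically a critical force beyond which the particles lock to it and form a static disc, but obtained no expression for this force.

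The closest analytical results are due to Anwar, Ghosh and O'Keeffe [4,5]. They derived stability boundaries for simplified models on a ring and on tori, for example $F_c=-2K$ for the pinned state on the two-dimensional torus. These models have sinusoidal kernels, no short-range repulsion and a spatially uniform force, and Ref. [5] assumes resonant driving. That work treats a power-law model only numerically. We know of no threshold formula for the model of Ref. [3]; see also the review [6].

Here we keep the kernels and the decaying stimulus of Ref. [3]. The unforced synchronous disc, which is our reference state, was constructed by Fetecau, Huang and Kolokolnikov [7].

Section II presents the model and Sec. III states the results. Section IV derives the critical force, with two longer arguments placed in the appendices. Section V treats finite swarms, and Sec. VI discusses what remains open.

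## II. The forced swarmalators model

In terms of the lags $\alpha_i=\Omega t+\pi/2-\theta_i$, and with $e(x)=x/|x|$, the model of Ref. [3] is

$$\dot x_i=\frac1N\sum_{j\ne i}\Big[\frac{x_i-x_j}{|x_i-x_j|^2}-\big(1+J\cos(\alpha_i-\alpha_j)\big)e(x_i-x_j)\Big],\tag{1}$$

$$\dot\alpha_i=\Omega-\frac{F\sin\alpha_i}{|x_i|}-\frac KN\sum_{j\ne i}\frac{\sin(\alpha_i-\alpha_j)}{|x_i-x_j|}.\tag{2}$$

We take $F,\Omega>0$ and $0\le J\le1$. The center of mass is conserved, and we place it at the source.

In the continuum limit, averages become integrals $\langle f\rangle=\int f\rho$ against a probability density. We write $r=|x|$, $s=|y|$, $\alpha_{xy}=\alpha(x)-\alpha(y)$, $K_\pm=\max(\pm K,0)$ and

$$Tf(x)=\int\frac{f(y)\rho(y)}{|x-y|}dy,\qquad V=T1,$$

$$a=1+J,\qquad\delta=\frac\Omega F,\qquad\mu=F+K_+,\qquad\varepsilon=\frac F\mu,\qquad\omega(r)=\frac{\varepsilon}{\varepsilon+r}.$$

The letters $c,C$ denote positive constants independent of $J,K,F,\Omega$.

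Let $\Gamma(r,s)$ be the angular average of $|x-y|$, a convex function of $(r,s)$. Its derivative $G=\partial_r\Gamma\le1$ is comparable to $r/(r+s)$. Moreover $G\ge2/\pi$ for $s\le r$, and $G/r\to1/(2s)$ as $r\to0$.

A *locked disc* is a radial stationary state with $\rho$ continuous and positive on $B_L=\{r\le L\}$, zero outside, and $\alpha\in C^1[0,L]$. If $M(r)$ is the mass within radius $r$, stationarity means

$$M(r)=r\int(1+J\cos\alpha_{xy})G(r,s)\rho(y)\,dy,\tag{3}$$

$$\frac{F\sin\alpha}{r}+K\int\frac{\sin\alpha_{xy}}{|x-y|}\rho(y)\,dy=\Omega.\tag{4}$$

## III. Order parameters and critical force

The phase coherence is $R=|\langle e^{i\alpha}\rangle|$. The correlation $S$ between phase and polar angle vanishes in every locked disc.

We call a disc *coherent* if its lags span at most $3\pi/4$. We call it *stable* if its linearization, Eq. (8) below, has spectrum in $\operatorname{Re}\zeta<0$. Nonradial perturbations and motions of the edge are included. For $K\le0$ every stable disc is coherent, by Lemma 4.

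Let $F_c^-$ be the infimum of the forces for which a stable coherent disc exists. Let $F_c^+$ be the infimum of the forces above which one always exists.

Let $\rho_*$ be the unforced synchronous disc for $J=0$, with radius $\lambda$ and potential $V_*$. Define

$$\nu=V_*(0),\qquad\kappa=\max_r rV_*(r).$$

We show below that $\lambda=1.15777\ldots$, and estimate $\nu\approx1.88$ and $\kappa\approx1.31$.

**Theorem 1.**

(a) For all parameters, $cF_*\le F_c^-\le F_c^+\le CF_*$, where

$$F_*=\Omega+K_-+\min\Big\{(J\Omega^2)^{1/3},\ \Omega\sqrt{J/K_+}\Big\}.$$

The last entry of the minimum is omitted if $K\le0$.

(b) Let $\Omega/|K|\to0$ with $|K|$ bounded away from zero. Then

$$F_c^\pm\sim\begin{cases}\kappa|K|,&K<0,\\[1mm] \dfrac{\Omega}{\nu(1+J)}\,\dfrac{J+8K}{\sqrt{32JK}},&0<K<J/8,\\[3mm] \dfrac{\Omega}{\nu(1+J)},&K\ge J/8.\end{cases}$$

(c) Let $J\to0$ and $(J+|K|)/\Omega\to0$. Then $F_c^\pm\sim\lambda\Omega$.

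**Theorem 2.** Let $K\ge0$ and $F>17\Omega$, with $N$ arbitrary. If initially $|x_i|\le4$ and $0\le\alpha_i\le\pi/2$, then $|x_i|\le17$ and $0\le\alpha_i\le\pi/2$ for as long as the solution exists. For a global solution,

$$\limsup_{t\to\infty}\max_i\alpha_i\le\arcsin(17\Omega/F).$$

## IV. Continuum analysis

### A. Free swarmalators

For constant lag, differentiating Eq. (3) gives $2\pi\rho=aT_L\rho$, where $T_L$ has kernel $1/|x-y|$ on $L^2(B_L)$. The top eigenvalue of $T_L$ is simple and proportional to $L$, with a positive radial eigenfunction. This determines $\lambda$ and $\rho_*$ [7], and the top eigenvalue equals $2\pi L/\lambda$.

For general $J$ the disc is $\rho_J(x)=a^2\rho_*(ax)$. It has radius $\lambda/a$, $V(0)=a\nu$ and $\max rV=\kappa$. The maximum is attained in the disc, because the angular average of $r/|x-y|$ decreases for $r>s$.

To identify $\lambda$, let $\sigma$ be the one-dimensional marginal of a radial function $\rho$. Plancherel's formula gives

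$$\frac{(\rho,T_L\rho)}{\|\rho\|^2}=2\pi\frac{\int|\hat\sigma|^2dk}{\int|k||\hat\sigma|^2dk}.$$

By the Paley–Wiener theorem, $\sigma$ ranges over all even $H^{1/2}$ functions supported in $[-L,L]$. Hence $\lambda$ is the first Dirichlet eigenvalue of $(-d^2/dt^2)^{1/2}$ on $(-1,1)$, which is $1.15777\ldots$ [8].

We also have $V_*(r)=\int_0^\pi\sigma(r\cos\phi)\,d\phi$. The two-term Ritz approximation $\sigma(\lambda t)\propto\sqrt{1-t^2}\,(1-0.32t^2)$ gives the estimates of $\nu$ and $\kappa$ above. No proof uses these two estimates.

Density perturbations that preserve the center of mass have the form $n=-\operatorname{div}m$, with $m\in L^2(B_L)$ extended by zero and $\int m=0$. Let $\|n\|$ be the least norm of such an $m$. Put $W=a|x|-\log|x|$ and $Q(n)=(n,W*n)$.

**Lemma 1.** If $aL\le(1+c)\lambda$, then $Q(n)\ge c\|n\|^2$ and $\|n\|\le C\|\nabla W*n\|_{L^2(B_L)}$.

*Proof.* The form $Q$ is diagonal in angular harmonics. By conjugation, it suffices to treat $n$ containing only harmonics of nonnegative order. With $z=x_1+ix_2$, put $f=n*(2\pi z)^{-1}\in L^2$, so that $n=(\partial_1+i\partial_2)f$.

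All moments $\int nz^j$ with $j\ge0$ vanish, so $f=0$ outside $B_L$. Also $\int f=-\frac12\int n\bar z=0$. Taking Fourier transforms gives

$$Q(n)=2\pi\|f\|^2-a(f,T_Lf).$$

On functions of mean zero, the Rayleigh quotient of the compact operator $T_L$ stays below its top eigenvalue by a fixed factor. Since $\|n\|\le\sqrt2\|f\|$, the first claim follows. The second follows from $Q(n)=\int\bar m\cdot\nabla W*n$. ∎

**Lemma 2.** Let $\rho>0$ on $B_L$ satisfy Eq. (3), with continuous lags spanning at most $3\pi/4$. Then $1/2\le L\le C$ and $M(r)\le Cr^2$. If $J(1-R^2)\to0$, then $\rho-\rho_J\to0$ weakly and $V(0)-a\nu\to0$.

*Proof.* Equation (3) at $r=L$ bounds $L$. It also gives $M(r)\le Cr^2\int dM(s)/(r+s)$. Applying this three times yields $M\le Cr$, then $M\le Cr^2\log(C/r)$, then $M\le Cr^2$.

We next use convexity in the mass coordinate, in the spirit of McCann [9]. Let $r(z)$ and $r_J(z)$ invert the two mass functions. Then

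$$\frac z{r(z)}=a\int_0^1G(r(z),r(z'))\,dz'-\Delta(z),\qquad\int_0^1|\Delta|\le J(1-R^2),$$

and $r_J$ solves the same equation with $\Delta=0$. Subtract, multiply by $r-r_J$ and integrate. After symmetrization the term containing $G$ is nonnegative, because $\Gamma$ is convex. Hence

$$\int_0^1\frac{z(r-r_J)^2}{r\,r_J}dz\le CJ(1-R^2).$$

This gives weak convergence. The bound on $M$ makes $1/r$ uniformly integrable. ∎

### B. Forced swarmalators

Define

$$g=\frac{F\cos\alpha}r+K\int\frac{\cos\alpha_{xy}}{|x-y|}\rho\,dy,\qquad b=J\int G(r,s)\sin\alpha_{xy}\,\rho\,dy.$$

Here $g$ is the relaxation rate of one particle's lag, and $b$ is its radial velocity per unit excess lag. Equation (4), its average, and the derivative of Eq. (3) give

$$F/r+KTe^{i\alpha}=(g-i\Omega)e^{i\alpha},\tag{5}$$

$$\delta=\langle\sin\alpha/r\rangle,\tag{6}$$

$$2\pi\rho=\int\frac{1+J\cos\alpha_{xy}}{|x-y|}\rho\,dy-b\alpha'.\tag{7}$$

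Displace the particles by $m/\rho$, put $n=-\operatorname{div}m$, and let $\beta\in L^2(B_L)$ be the change of lag at a fixed position. These variables factor out relabelings of the particles. The linearized equations are

$$\begin{aligned}\dot n&=-\operatorname{div}(\rho v),\qquad v=-\nabla W*n+\mathcal A_1m+\mathcal B\beta,\\ \dot\beta&=-\alpha'v_r-g\beta+K\mathcal C\beta-K\mathcal A_2m,\end{aligned}\tag{8}$$

where

$$\mathcal A_1m=J\int(m\cdot\nabla_y)\big[(1-\cos\alpha_{xy})e(x-y)\big]dy,\qquad\mathcal A_2m=\int m\cdot\nabla_y\frac{\sin\alpha_{xy}}{|x-y|}dy,$$

$$\mathcal B\beta=b\beta\,e(x)-J\int e(x-y)\sin\alpha_{xy}\,\beta\rho\,dy,\qquad\mathcal C\beta=\int\frac{\cos\alpha_{xy}}{|x-y|}\beta\rho\,dy.$$

Note that $\mathcal B1=0$. The generator is a bounded perturbation of multiplication by $-F\cos\alpha/r$ on $\beta$, so stability implies exponential decay.

**Lemma 3.** A stable disc has $g>0$ and $g+b\alpha'>0$ on $(0,L]$.

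*Proof.* Take wave packets of large wave vector $k$, localized near an interior point $x\ne0$, with $m$ parallel to $k$. The logarithmic part of $-\nabla W*n$ acts on them as $-2\pi m$. All other integral operators are compact and disappear as $|k|\to\infty$, as does $\int m$. With $t=e(k)\cdot e(x)$, the amplitudes of $(m,\beta)$ are governed by

$$\begin{pmatrix}-2\pi\rho&\rho bt\\2\pi\alpha't&-g-b\alpha'\end{pmatrix},\qquad\det=2\pi\rho\,[g+(1-t^2)b\alpha'].$$

Shrinking the packets shows that the eigenvalues of this matrix lie in the spectrum. Since the spectrum is closed, this also holds at $r=L$. Stability forces a positive determinant. Take $t=1$ and $t=0$. ∎

Equation (4) requires $\sin\alpha(0)=0$, so $g>0$ lets us normalize $\alpha(0)=0$. Write $\bar\alpha=\max\alpha$.

**Lemma 4.** Let $\rho$ be bounded. Let $\alpha$ be a continuous solution of Eq. (4) on a disc containing its support, with $g>0$.

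(i) If $K\le0$, then $0\le\alpha<\pi/2$ and $F>|K|$.

(ii) If $K>0$ and $(\rho,\alpha)$ is a coherent disc, then $0\le\alpha\le C\delta$ and $\langle\bar\alpha-\alpha\rangle\le C\Omega/K$.

*Proof.* (i) With $u=|K|T\sin\alpha$, the imaginary part of Eq. (5) reads

$$g\sin\alpha+u=\Omega\cos\alpha.$$

The function $u$ is the trace of a Newtonian potential in $\mathbb R^3$, whose outward normal derivative is $2\pi$ times the Poisson integral of $|K|\rho\sin\alpha$. By Hopf's lemma, a positive global maximum of $u$ can occur only in the support of $\rho$, at a point where $\sin\alpha>0$. Hence $u<\Omega$ everywhere, and similarly $u>-\Omega$.

It follows that $\sin\alpha\ne0$ for $r>0$. Since $F\sin\alpha/r\to\Omega-u(0)>0$ at the origin, we get $0<\alpha<\pi$. Then $u\ge0$, which forces $\cos\alpha>0$. Finally, Eq. (6) gives $|K|\delta=u(0)<\Omega$.

(ii) At a negative minimum of $\alpha$, the left side of Eq. (4) would be negative. At the maximum both of its terms are nonnegative, so each is at most $\Omega$. ∎

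When $F\ll K$, the lag rises from $0$ to $\bar\alpha$ inside a small core, whose profile is explicit.

**Lemma 5.** Consider solutions of Eq. (4) with uniformly bounded support, $g>0$ and $0\le\alpha\le3\pi/4$. Suppose that $\delta\le C$, $M\le Cr^2$, $\rho\le C(1+\varepsilon/r)$, $\varepsilon\to0$ and $\langle\bar\alpha-\alpha\rangle\to0$. Put $\xi=KV(0)r/F$ and $D=|1+\xi e^{i\bar\alpha}|$. Locally uniformly in $0<\xi<\infty$,

$$e^{i\alpha}=\frac{1+\xi e^{i\bar\alpha}}D+o(1),\qquad\frac g{KV(0)}=\frac D\xi+o(1),\qquad\frac br=-\frac{JV(0)}2\Big(\frac{\sin\bar\alpha}D+o(1)\Big).\tag{9}$$

*Proof.* At these radii, the region $|y|<\tau$ contributes at most $C\tau+C\varepsilon\log(1/\varepsilon)$ to $Te^{i\alpha}$. Hence $Te^{i\alpha}=V(0)e^{i\bar\alpha}+o(1)$. Multiplying Eq. (5) by $r/F$ gives the first two formulas. Since $G/r\le C/s$ and $G/r\to1/(2s)$, we get $b/r=\frac12JV(0)[\sin(\alpha-\bar\alpha)+o(1)]$, which is the third. ∎

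### C. Phase transitions

We now prove the lower bounds in Theorem 1. Consider any stable coherent disc.

**Part (a).** Equation (6) and Lemma 2 give $\delta\le C$, and Lemma 4 gives $F>K_-$. It remains to prove

$$\mu\ge cJ\delta^2,\quad\text{that is,}\quad F^2(F+K_+)\ge cJ\Omega^2.\tag{10}$$

We may assume $J>0$ and $\mu\le1$, so that $|K|\le1$.

First we bound the density. Equation (7) and Lemma 3 give $2\pi\rho\le3V+F/r$. Now $V=T_L\rho$, $T_L(1/r)\le C/r$, and $T_L^3$ maps $L^1$ to $L^\infty$. Iteration gives $\rho\le C/r$. Splitting the integral for $V$ at $|x-y|=r/2$ then yields $V\le C+3\langle1/r\rangle$. Thus

$$V\le C,\qquad\rho\le C(1+F/r).\tag{11}$$

Next we bound the lag. If $K\ge0$, Eq. (4) and Lemma 4 give $\alpha\le C\delta r/(\varepsilon+r)$. If $K<0$, Eq. (4) gives $(F/r-|K|V)\sin\alpha\le\Omega$, so the same bound holds for $r\le c$. A small fixed disc therefore contributes at most $\delta/2$ to Eq. (6), and $\langle\sin\alpha\rangle\ge c\delta$.

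For a small constant $c_1$, there is consequently an interval on which $\alpha$ rises from $c_1\delta/2$ to $c_1\delta$ and stays between these values. The bound on the lag gives $r\ge c\varepsilon$ there.

We also have $r\le C\varepsilon$ there. For $K\le0$ this holds because $\varepsilon=1$. For $K>0$ it follows from

$$F\sin\alpha/r=\Omega+K(\cos\alpha\,T\sin\alpha-\sin\alpha\,T\cos\alpha)\ge c\mu\delta.$$

Expanding $\sin\alpha_{xy}$ in the same way gives $b\le Jr(Cc_1\delta-c\delta)\le-cJ\delta\varepsilon$. On this interval $g\le C\mu$, and $\alpha'\ge c\delta/\varepsilon$ somewhere. The condition $g+b\alpha'>0$ now gives Eq. (10).

**Part (b), $K<0$.** Since $F>|K|$, we have $\delta\to0$. By Eq. (6), $\alpha\to0$ in mean, and Lemma 2 applies. We can thus choose points at which $\alpha\to0$ and which approach a maximizer of $rV$ for $\rho_J$. At these points, $g>0$ gives

$$\frac F{|K|}>r\int\frac{\cos\alpha_{xy}}{|x-y|}\rho\,dy.$$

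The integrand is nonnegative by Lemma 4. Truncating the kernel shows that the lower limit is at least $\kappa$.

**Part (b), $K>0$.** Lemmas 2 and 4 and Eq. (6) give $\delta=a\nu\sin\bar\alpha+o(1)$. Pass to a subsequence on which $J$, $K$ and $\bar\alpha$ converge, allowing $K\to\infty$. If $8K\ge J$ or $\bar\alpha=0$ in the limit, we are done.

Otherwise $K<1/8$ and $F\to0$, so Eq. (11) and Lemma 5 apply. Integrate $\alpha'<g/|b|$ over intervals of $\xi$ and pass to the limit. This gives

$$\frac{\xi\sin\bar\alpha}{D^2}\le\frac{2KD^2}{J\xi\sin\bar\alpha}.$$

At $\xi=1$ this reads

$$\tan^2(\bar\alpha/2)\le8K/J.\tag{12}$$

Hence $\sin\bar\alpha\le\sqrt{32JK}/(J+8K)$, as required.

**Part (c).** Multiply Eq. (4) by $w=(r-\ell)_+$, with $0<\ell<\lambda$, and average. Symmetrizing the coupling term gives

$$\delta\langle w\rangle\le\frac{\langle w\rangle}{\ell}+\frac{|K|}{2F}.$$

Here $|K|/F\to0$, while $\langle w\rangle$ has a positive limit by Lemma 2. Letting $\ell\uparrow\lambda$ gives $\limsup\delta\le1/\lambda$. ∎

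### D. Phase locking

For the upper bounds we construct stable discs. Fix $\eta\in(0,1)$. Constants and smallness conditions may now depend on $\eta$. We consider three regimes:

- **(A)** $F\ge(1+\eta)\kappa K_-$, with $\delta$ small.
- **(B)** $K>0$ and $\delta\le(1-\eta)a\nu$, with $\varepsilon$ small.
- **(C)** $\eta\le\delta\le(1-\eta)/\lambda$, with $J$ and $|K|/F$ small.

**Proposition 1.** In each regime there is a locked disc with $c\le\rho\le C$ and $aL=\lambda+o(1)$. For some constant $\bar\alpha\le\pi/2-c$, it satisfies $\alpha\ge0$ and

$$0\le\bar\alpha-\alpha\le C\delta\omega,\quad g\ge c\mu\frac{\varepsilon+r}r,\quad|\alpha'|\le C\frac{\delta\omega^2}\varepsilon,\quad|b|\le CJ\delta r\omega.\tag{13}$$

In regime (B), moreover,

$$\sin\bar\alpha=\frac\delta{a\nu}+o(1),\qquad\inf_r\frac{b\alpha'}g=-\frac J{8K}\Big(\tan^2\frac{\bar\alpha}2+o(1)\Big).\tag{14}$$

**Proposition 2.** In regimes (A) and (C), this disc is stable if $P=J\delta^2(1+1/\mu)$ is small. In regime (B), it is stable for small $\varepsilon$ if $K\ge\eta$ and $(J/8K)\tan^2(\bar\alpha/2)\le1-\eta$.

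The proofs are in Appendices A and B. The upper bounds follow from them.

For (a), $F\ge CF_*$ with $C$ large puts us in regime (A) with $P$ small.

For (b), let $F$ exceed the claimed threshold by at least a fixed factor greater than one. If $\delta$ is small, which always holds for $K<0$, regime (A) applies with $P$ small. Otherwise $K>0$ and $\varepsilon\le\Omega/(\delta K)\to0$, so regime (B) applies. By Eq. (14), inequality (12) then holds with a fixed margin, and the disc is stable.

For (c), either (A) or (C) applies, and $P\to0$. This completes the proof of Theorem 1. ∎

## V. Entrainment of finite swarms

We prove Theorem 2 with a moment recursion like the one familiar from Dyson's Brownian motion. Consider a time interval on which $|x_i|\le18$ and all lags lie in $[0,\pi/2]$. On it, $1+J\cos(\alpha_i-\alpha_j)\ge1$.

Let $Q_k=N^{-1}\sum_i|x_i|^k$. For integers $k\ge2$,

$$0\le(|x|^{k-2}x-|y|^{k-2}y)\cdot(x-y)\le|x-y|^2\sum_{j=0}^{k-2}|x|^j|y|^{k-2-j}.$$

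Indeed, both inequalities are affine in the cosine of the angle between $x$ and $y$, and they hold when it equals $\pm1$.

Symmetrize Eq. (1), using $|x_i-x_j|\le36$ in the attraction and $\sum_ix_i=0$. This gives

$$\dot Q_k\le\frac k2\Big(\sum_{j=0}^{k-2}Q_jQ_{k-2-j}-\frac{Q_k}{18}\Big).\tag{15}$$

We claim that $Q_k\le17^k/(k+1)^2$. This holds initially, since $Q_k\le4^k$. The case $k=2$ of Eq. (15) gives $Q_2\le18$, so $Q_1\le\sqrt{18}<17/4$. For $k\ge2$,

$$\sum_{j=1}^{k-1}\frac1{j^2(k-j)^2}\le\frac{2\pi^2}{3k^2}\le\frac{15}{(k+1)^2}.$$

Since $18\cdot15<17^2$, the claim follows by induction. Letting $k\to\infty$ gives $|x_i|\le17$.

Equation (2) now gives $\dot\alpha_i\ge\Omega$ whenever $\alpha_i=0$. A particle of maximal lag satisfies $\dot\alpha_i\le\Omega-F\sin\alpha_i/17$, which is negative at $\pi/2$. So neither assumed bound can fail. The last inequality also gives the stated upper limit. ∎

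## VI. Discussion

The three terms of $F_*$ have different origins. The term $\Omega$ is the cost of following the stimulus. The term $K_-$ is the cost of holding repelling phases together. For slow driving this fails first on the circle where $rV$ is largest, and the scale invariance of $rV$ explains why $J$ drops out.

The third term comes from the coupling between phase and motion. A particle near the source lags less than the bulk. An extra lag strengthens its attraction to the bulk and draws it inward, where its lag is even more out of place. The unstable packets of Lemma 3 have azimuthal wave vectors, so this instability breaks the rotational symmetry. For slow driving with $0<K<J/8$, it sets in while the locked disc still exists.

Entrainment and a stable static pattern therefore have different thresholds. Take $K=0<J$ and $F=\Omega^{5/6}$, with $\Omega\to0$. By Theorem 2, swarms of every size stay entrained, with long-time coherence tending to one. By Theorem 1, the continuum model has no stable locked disc.

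Theorem 1 concerns linear stability in the continuum, with a centered source, and for $K>0$ it concerns coherent discs. The constants in part (a) are not optimized, and only that part applies to the simulations of Ref. [3] with $J=1$ and $\Omega\ge\pi/2$. We have not determined the order of the nonlinear transition or explained the two-cluster state.

## Appendix A: Construction of the locked disc

Let $\mathcal P$ be the set of radial probability densities $\rho\le3$ supported in $B_2$. It is convex and weakly compact. For $\rho\in\mathcal P$, on $B_2$,

$$\tfrac14\le V\le2\sqrt{3\pi},\qquad T(1/r)\le C/r,\qquad T\omega\le C\omega.$$

Weak convergence in $\mathcal P$ implies uniform convergence of $V$. The bound $V\le2\sqrt{\pi\|\rho\|_\infty}$ shows that $\rho_J\in\mathcal P$. We first solve Eq. (4) on $[0,2]$ for $\rho$ in a small closed neighborhood $\mathcal U$ of $\rho_J$.

**The lag in (A) and (B), for $K\ge0$.** Put $\alpha_1=\arcsin(1-\eta/2)$. Replace the sine by the $C^1$ function $h$ that agrees with it on $[-\alpha_1,\alpha_1]$ and is affine outside. Solving for $\alpha(x)$ with $\alpha(y)$ given is a contraction in the supremum norm. So there is a unique solution, continuous in $\rho$.

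As in Lemma 4(ii), $0\le\alpha\le C\delta$, and $d=\bar\alpha-\alpha$ satisfies $K\langle d\rangle\le C\Omega$. Since $h(d_x-d_y)\ge cd_x-d_y$, the equation gives

$$Kd\le C\Omega/r+CKTd.$$

Three iterations give $Kd\le C\Omega/r$. Together with $d\le C\delta$, this yields $d\le C\delta\omega$. Averaging the equation then gives

$$\delta=V(0)h(\bar\alpha)+O\big(\delta\varepsilon\log(2/\varepsilon)\big).\tag{A1}$$

Thus $\bar\alpha<\alpha_1$ in both regimes, and $\alpha$ solves Eq. (4). The bound on $g$ in Eq. (13) follows, and Eq. (4) gives $\alpha\le C\delta r/(\varepsilon+r)$.

**The lag in (A), for $K<0$.** Put $k=|K|/F$, so that $krV\le1-c$ on $\mathcal U$. Multiply Eq. (4) by $r/F$. Its derivative at $\alpha=0$ is the operator $1-krV+krT$ on $C[0,2]$.

This operator is Fredholm of index zero, and it is injective because $T$ is positive definite. Its inverse is uniformly bounded, by compactness in $(k,\rho)$. The implicit function theorem gives a solution, continuous in $\rho$, with $|\alpha|\le C\delta r$ and $g\ge cF/r$. Lemma 4 gives $\alpha\ge0$.

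**The lag in (C).** In the forcing term, replace $r$ by $\min(r,L_1)$, where $L_1=\lambda/(1-\eta/2)$. Since $\delta L_1\le1-c$ and $|K|/F$ is small, solving for $\sin\alpha(x)$ defines a contraction. Its fixed point satisfies the same bounds.

**The derivative.** Equation (5) shows that $\alpha$ is Hölder continuous. The factor $\sin\alpha_{xy}$ then permits differentiation of Eq. (4):

$$g\alpha'=\frac{F\sin\alpha}{r^2}+K\int\sin\alpha_{xy}\frac{(x-y)\cdot e(x)}{|x-y|^3}\rho\,dy.\tag{A2}$$

In (C) the first term is absent beyond $L_1$. In all cases it is at most $C\mu\delta\omega/r$.

Let $\Lambda=\sup\varepsilon|\alpha'|/\omega^2$, and split the integral at $|x-y|=\tau(\varepsilon+r)$. The inner part is at most $C\Lambda\tau\omega$. The outer part is at most $C\delta(\omega+T\omega)/(\tau r)$. Since $|K|\le C\mu$, we obtain $\Lambda\le C\delta/\tau+C\tau\Lambda$. A small fixed $\tau$ gives $\Lambda\le C\delta$.

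Finally, $|b|\le CJ\delta r(\omega+T\omega)$. This proves Eq. (13), and in particular

$$|b\alpha'|\le CJ\delta^2(r/\varepsilon)\omega^3.\tag{A3}$$

In (B), the integral in Eq. (A2) is at most $C\|T\omega\|_\infty/\varepsilon=o(1/\varepsilon)$. Lemma 5 therefore gives, locally uniformly in $\xi$,

$$r\alpha'=\xi\sin\bar\alpha/D^2+o(1).\tag{A4}$$

The leading term lies in $[0,1/2]$. Its maximum is $\frac12\tan(\bar\alpha/2)$, attained at $\xi=1$.

**The density.** Choose a continuous cutoff $\chi:\mathcal P\to[0,1]$ that is supported in $\mathcal U$ and equals one near $\rho_J$. Define a new mass function

$$\widetilde M(r)=\min\Big\{1,\ r\int\big(1+J\cos(\chi\alpha_{xy})\big)G\rho\,dy\Big\}.$$

It reaches one before $r=2$, because $G\ge2/\pi$ for $s\le r$. Until then, $2\pi\tilde\rho$ is the right side of Eq. (7) with $\alpha$ replaced by $\chi\alpha$.

The first term there lies between $1/4$ and $4\sqrt{3\pi}$. In (A) and (C), the second term is small by Eq. (A3). In (B), it lies in $[-o(1),V(0)/4+o(1)]$. This follows from Eq. (A4) and the formula $b/r=\frac12JV(0)[\sin(\chi(\alpha-\bar\alpha))+o(1)]$, with Eq. (A3) covering small and large $\xi$.

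Thus $c\le\tilde\rho\le3$ on its support. The map $\rho\mapsto\tilde\rho$ is continuous on $\mathcal P$, so Schauder's theorem gives a fixed point.

At the fixed point, $J(1-R^2)\le CJ\delta^2\langle\omega^2\rangle=o(1)$. Lemma 2 shows that $\rho$ is close to $\rho_J$, so $\chi=1$. Equation (3) at the edge gives $aL\to\lambda$, since $rG$ is strictly increasing in $r$. In (C) this implies $L<L_1$. We have therefore solved the original equations.

Equations (9) and (A1)–(A4) give Eq. (14). ∎

## Appendix B: Stability of the locked disc

The spectrum is bounded on the right. If it meets $\operatorname{Re}\zeta\ge0$, it has a boundary point there, which is an approximate eigenvalue. We write the estimates for an exact eigenvector. A residual adds only terms proportional to its norm, so the same estimates exclude approximate eigenvectors.

Choose $m$ of least norm. Put $p=-\nabla W*n$ and $X=\|m\|+\|v\|$, with $L^2(B_L)$ norms.

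**Kernel bounds.** Equation (13) gives

$$|\alpha_{xy}|\le C\delta\min\{\omega_x+\omega_y,\ \omega_x\omega_y|x-y|/\varepsilon\}.$$

We have $\|\omega\|_{16/7}\le C\varepsilon^{7/8}$ and $\|\omega^2/\varepsilon\|_2\le C$, and $T_L$ maps $L^{16/15}$ to $L^2$. Hence the kernels

$$\frac{\omega_x+\omega_y}{|x-y|}\qquad\text{and}\qquad\frac{\omega_x\omega_y^2}\varepsilon\tag{B1}$$

have operator norm at most $C\varepsilon^{7/8}$. In particular, $\|\mathcal B\|\le CJ\delta\varepsilon^{7/8}$ and $\|\mathcal A_2\|\le C\delta\varepsilon^{-1/8}$.

**Eliminating the lag.** Write $\beta=\beta_1+\beta_2$ with $\beta_1=-\alpha'v_r/(\zeta+g)$. Then

$$(\zeta+g-K\mathcal C)\beta_2=K(\mathcal C\beta_1-\mathcal A_2m)=:f_0,\qquad\|f_0\|\le C\delta\varepsilon^{-1/8}(1+\mu)X.$$

The self-adjoint operator $g-K\mathcal C$ satisfies

$$\langle\bar\beta(g-K\mathcal C)\beta\rangle\ge c\mu\big(\varepsilon\|\beta\|^2+\|\beta-\langle\beta\rangle\|^2\big).$$

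For $K\ge0$ this follows by symmetrization, since all the cosines are bounded below. For $K<0$ it holds because $\mathcal C$ is positive definite and $g\ge cF$.

It follows that $\|\beta_2\|\le C\|f_0\|/(\mu\varepsilon)$ and $\|\beta_2-\langle\beta_2\rangle\|\le C\|f_0\|/(\mu\sqrt\varepsilon)$. Since $\mathcal B1=0$,

$$\|\mathcal B\beta_2\|\le CP\varepsilon^{1/4}X.$$

Now put $w=\alpha'm_r+\rho\beta_1$. Apart from a term controlled by Eq. (B1), $\mathcal A_1m+\mathcal B\beta_1$ equals

$$b\beta_1e(x)-J\int e(x-y)\sin\alpha_{xy}\,w(y)\,dy.$$

Replace the kernel by $e(x)\sin(\bar\alpha-\alpha(y))$. Since $|e(x-y)-e(x)|\le2|y|/|x-y|$, the error in the kernel is at most $C\delta(\omega_x+\varepsilon/|x-y|)$. Its contribution is again controlled by Eq. (B1). Thus

$$\gamma v_re(x)+v_\perp=p+qe(x)+E,\qquad\gamma=1+\frac{b\alpha'}{\zeta+g},\tag{B2}$$

where $v_\perp$ is the azimuthal part of $v$, $q=-J\int\sin(\bar\alpha-\alpha)\,w$, and

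$$\|E\|\le CP\varepsilon^{1/4}X,\qquad|q|\le CP\int\frac{\omega^2}\varepsilon(|m|+|v|)\le CPX.\tag{B3}$$

The hypotheses of Proposition 2, with Eqs. (13) and (14), give $\operatorname{Re}\gamma\ge c$ and $|\gamma|\le C$.

**Energy estimate.** The first equation in (8) gives $\zeta Q(n)=-\langle\bar p\cdot v\rangle$. By Lemma 1, $\operatorname{Re}\langle\bar p\cdot v\rangle\le0$. Pairing Eq. (B2) with $v$ therefore bounds $\|v\|$, and then $\|p\|$, by $C(|q|+\|E\|)$. Using Lemma 1 again,

$$X\le C(|q|+\|E\|).\tag{B4}$$

If $P$ is small, then $X=0$ and hence $\beta=0$. This settles (A) and (C).

**Regime (B).** Here $P$ is only bounded, so we need a better estimate of $q$. The generator commutes with rotations, and we treat radial perturbations and those of zero angular mean separately. For the latter, $q=0$.

For radial perturbations, $\zeta m=\rho v$ and $p=-2\pi m+a\nabla e*m$. Put $f=a\nabla e*m+qe+E$. Equation (B2) becomes

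$$(2\pi+\zeta\gamma/\rho)m=f,\qquad|2\pi+\zeta\gamma/\rho|\ge2\pi\operatorname{Re}\gamma/|\gamma|\ge c.$$

Hence $|m|+|v|\le C|f|$ pointwise. Now $\|f-E\|_4\le CX$ and $\|\omega^2/\varepsilon\|_{4/3}\le C\varepsilon^{1/2}$. Equation (B3) therefore gives $|q|\le C\varepsilon^{1/4}X$.

In both sectors, Eq. (B4) yields $X\le C\varepsilon^{1/4}X$. For small $\varepsilon$ this forces $X=0$ and $\beta=0$. ∎
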